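# Decay of collective states in a one-dimensional N-atom system with virtual transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the rotating-wave approximation, two-level atoms coupled to a one-dimensional field can form excited collective states that never decay. We determine the fate of these states when virtual transitions are kept. The atoms may be arbitrary in number, with arbitrary frequencies, distinct positions and nonzero couplings to a massless field. We prove that the Hamiltonian has no eigenvalue above the ground-state energy and no singular continuous spectrum. Thus no choice of distances gives a stable excited state. We also prove that, from every initial state, the atomic observables approach ground-state values. For two atoms at a sub-radiant distance where the rotating-wave approximation predicts a permanent population of about 0.6, the exact long-time population is below 0.02. No expansion in the coupling is used, and the results extend to giant atoms.

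## I. Introduction

Atoms that share a radiation field can protect each other from spontaneous emission [1]. In one dimension the emitted waves do not spread, so this protection works at large separations. Ordonez and Kim [2] showed that the collective decay rates of two identical atoms vanish at a regular sequence of distances, where a photon is trapped between the atoms. They used the rotating-wave approximation (RWA), and left open whether stable states exist once virtual transitions are included.

These states are now called bound states in the continuum. Within the RWA they have been studied for pairs and arrays [3] and for giant atoms, which couple to the field at several points [4]. They were recently classified, with any number of excitations, for chains at the Bragg condition [5]. There is also a no-go theorem for interacting two-photon bound states of a single nonlinear mode [6]. All these models conserve the number of excitations. The polaron treatments in Refs. [7,8] go beyond the RWA, but truncate to an effective Hamiltonian that again conserves this number. In that approximation, bound states were found to persist at ultrastrong coupling [8].

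Rigorous results with virtual transitions are known at weak coupling. For one atom and sufficiently small coupling, Hübner and Spohn [9] proved that the ground-state energy is the only eigenvalue and that there is no singular continuous spectrum. Relaxation to the ground state and asymptotic completeness have been proved for small coupling under a Fermi golden rule condition [10]. That condition fails at the sub-radiant distances, where the golden-rule rate is zero. At positive temperature, ergodicity is known for arbitrary coupling if the level splitting is small [11].

In this paper we will show that virtual transitions destroy every stable excited state, for any number of atoms and at any coupling strength. We will also show that the atoms relax to the ground state. To our knowledge, at arbitrary coupling both results are new even for one atom, where the system is the unbiased spin-boson model.

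The idea is as follows. A state that does not radiate cannot, in particular, radiate photons of very low frequency. By causality, the corresponding amplitudes are Fourier transforms of functions that vanish on a half-line, so they must vanish at all frequencies. At short times these functions contain a separate echo from each atom. The echoes will show that no local operation can lower the energy of the state, which is then a ground state.

Asymptotic fields [12] and the analyticity of retarded commutators [13] are standard tools. Our use of analyticity is in the spirit of the theorems of Reeh and Schlieder and of Åks [14]. The link between local stability and minimal energy is familiar from quantum statistical mechanics [15].

Section II recalls the RWA result, and Sec. III gives the model and the two theorems. In Secs. IV and V we construct the asymptotic fields and analyze the echoes. The theorems are proved in Sec. VI. Sections VII and VIII treat the long-time populations and giant atoms.

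## II. Two-atom system in the rotating-wave approximation

We set $\hbar=c=1$. Take two atoms with frequency $\omega_1$, coupling $\lambda$, form factor $v$ and separation $x_{21}$. In the RWA, the symmetric and antisymmetric one-excitation states have the inverse Green's functions [2]

$$\eta_\pm(z)=z-\omega_1-2\lambda^2\int_0^\infty dk\,\frac{v(k)^2\,(1\pm\cos kx_{21})}{z-k}.\tag{1}$$

A real zero $\tilde\omega>0$ requires $1\pm\cos\tilde\omega x_{21}=0$, which can be arranged by tuning the distance. If the atoms start in the corresponding state, their total population tends to the squared residue of $1/\eta_\pm$. For weak coupling this is

$$p_1+p_2\to(1+\gamma_1x_{21})^{-2},\qquad \gamma_1\approx2\pi\lambda^2v(\omega_1)^2 .\tag{2}$$

The example of Ref. [2] has $\gamma_1=0.0235$ and $x_{21}=12.7$, so the limit is about $0.6$. One condition on the distance is enough because the RWA allows only one photon to be emitted.

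## III. N-atom system with virtual transitions

The Hilbert space $\mathcal H$ is the product of $(\mathbb C^2)^{\otimes N}$ and the Fock space over $L^2(\mathbb R)$. Photons have frequency $\omega=|k|$. We write $a(f)=\int dk\,\bar f(k)a(k)$, $\Phi(f)=a(f)+a^\dagger(f)$ and $W(f)=e^{i\Phi(f)}$. The Hamiltonian is

$$H=\sum_{j=1}^N\omega_jn_j+H_f+\sum_{j=1}^N\sigma_j^x\,\Phi(g_j),\tag{3}$$

$$n_j=\tfrac12(1+\sigma^z_j),\qquad H_f=\int dk\,|k|\,a^\dagger(k)a(k),\qquad g_j(k)=\lambda_jv(|k|)e^{-ikx_j}.\tag{4}$$

Dropping the terms $\sigma_j^+a^\dagger$ and $\sigma_j^-a$ gives the RWA.

We assume that $\omega_j>0$, that the $\lambda_j$ are real and nonzero, and that the $x_j$ are distinct. The form factor is continuous and positive on $(0,\infty)$, with

$$\int_0^\infty d\omega\,(1+\omega^{-1})\,v(\omega)^2<\infty .\tag{5}$$

This includes the choice of Ref. [2],

$$v(\omega)=\frac{\omega^{1/2}}{1+(\omega/\omega_M)^2}.\tag{6}$$

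The standard bound $\|a(f)\varphi\|\le\|\omega^{-1/2}f\|\,\|H_f^{1/2}\varphi\|$ shows that $H$ is self-adjoint on the domain of $H_f$ and bounded below. Let $E_0=\inf\operatorname{spec}H$ and $K=H-E_0+1$. Let $Q$ be the form domain, with norm $\|K^{1/2}\varphi\|$. This norm is equivalent to $\|(H_f+1)^{1/2}\varphi\|$. We do not assume that a normalizable ground state exists.

**Theorem 1.** *$H$ has no eigenvalue above $E_0$ and no singular continuous spectrum.*

By the Riemann–Lebesgue lemma, the survival probability of every state orthogonal to $\ker(H-E_0)$ therefore tends to zero.

For a Hermitian operator $B$ acting on the atoms, let $\mathcal E(B)=\inf\operatorname{spec}(H+B)$.

**Theorem 2.** *For every unit vector $\varphi$ and every such $B$, with $\varphi_t=e^{-iHt}\varphi$,*

$$\liminf_{t\to\infty}\,\langle\varphi_t|B|\varphi_t\rangle\ \ge\ \mathcal E(B)-E_0 .\tag{7}$$

Applied to small positive and negative multiples of $B$, this inequality forces $\langle B\rangle$ to its Hellmann–Feynman ground-state value (Sec. VII).

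## IV. Incoming and outgoing fields

We write $X(t)=e^{iHt}Xe^{-iHt}$. A vector has *energy in* a set $I$ if its spectral measure for $H$ is supported in $I$.

A *polynomial* is a finite linear combination of finite products of the operators $\sigma_j^\alpha(t)$, with arbitrary $j$, $t$ and $\alpha=x,y,z$. The identity is included. Polynomials are bounded on $\mathcal H$ and on $Q$.

The equations of motion are $\dot\sigma_j^x=-\omega_j\sigma^y_j$ and $\dot\sigma^y_j=\omega_j\sigma_j^x-2\sigma_j^z\Phi(g_j)$. Hence $\sigma_j^x(t)$ is Lipschitz in operator norm, and

$$\sigma_j^x(t+\eta)=\sigma_j^x(t)-\eta\,\omega_j\sigma_j^y(t)+O(\eta^2)\tag{8}$$

in the norm of maps from $Q$ to $\mathcal H$.

For $h\in C_c^\infty(\mathbb R)$ define

$$C_h(u)=\int d\omega\,\bar h(\omega)e^{i\omega u}.\tag{9}$$

We will use the usual energy-transfer rule: $\int du\,C_h(u)X(u)$ lowers the energy by an amount in $\operatorname{supp}h$. That is, it maps vectors with energy in a closed set $I$ to vectors with energy in $I-\operatorname{supp}h$.

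A *test mode* moving in the direction $r=\pm1$ is a function

$$f(k)=\theta(rk)\,h(|k|)/v(|k|),\qquad h\in C_c^\infty(0,\infty).\tag{10}$$

For such a mode, $c_j(s):=\langle e^{-i\omega s}f,g_j\rangle=\lambda_jC_h(s-rx_j)$ decreases rapidly in $s$. Integrating the Heisenberg equation gives, on $Q$,

$$a_t(f):=e^{iHt}a(e^{-i\omega t}f)e^{-iHt}=a(f)-i\sum_j\int_0^tds\,c_j(s)\,\sigma_j^x(s).\tag{11}$$

The integral converges in norm as $t\to\pm\infty$. The two limits define $a_{\rm out}(f)$ and $a_{\rm in}(f)$, and we write $a_{\rm as}$ for either one. Each obeys the canonical commutation relations. Their difference is

$$a_{\rm out}(f)-a_{\rm in}(f)=-i\int du\,C_h(u)J_r(u),\qquad J_r(u)=\sum_j\lambda_j\sigma_j^x(u+rx_j).\tag{12}$$

The definition also gives

$$e^{iHt}a_{\rm as}(f)e^{-iHt}=a_{\rm as}(e^{i\omega t}f).\tag{13}$$

By the energy-transfer rule, $a_{\rm as}(f)$ lowers the energy by an amount in $\operatorname{supp}h$.

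For the bare field, Plancherel's theorem gives

$$\int dt\,\|a(e^{i\omega t}f)\varphi\|^2=2\pi\int dk\,|f(k)|^2\|a(k)\varphi\|^2\le c_f\|K^{1/2}\varphi\|^2 .$$

Apply this to $e^{-iHT}\varphi$, shift $t$ by $T$, and let $T\to\pm\infty$. Fatou's lemma and Eq. (13) yield

$$\int dt\,\|a_{\rm as}(f)e^{-iHt}\varphi\|^2\le c_f\|K^{1/2}\varphi\|^2 .\tag{14}$$

We call a sequence of unit vectors $\varphi_n$ *quiet* if they have energy in a fixed window $[E,E+w]$, with $E\ge E_0$, and

$$a_{\rm in}(f)\varphi_n\to0,\qquad a_{\rm out}(f)\varphi_n\to0$$

for every test mode $f$. There are two basic examples. In both, $\varphi$ is a unit vector with energy in the window.

**(a)** The sequence $\varphi_n=e^{-iHt_n}\varphi$ is quiet whenever $t_n\to\infty$. Indeed, the integrand in Eq. (14) is uniformly continuous and integrable, so it tends to zero.

**(b)** If $\varphi$ has singular spectral measure, the constant sequence $\varphi_n=\varphi$ is quiet. For any $\chi$, the function $\langle\chi|a_{\rm as}(f)e^{-iHt}\varphi\rangle$ is the Fourier transform of a singular complex measure. By Eq. (14) it is square integrable, so the measure also has a density and must be zero. Setting $t=0$ gives $a_{\rm as}(f)\varphi=0$. This is Kato's smoothness argument [16].

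## V. Echoes

Fix a quiet sequence. Let $\Pi$ be the spectral projection of $H$ onto $[E,E+w]$, and $P_\delta$ the one onto $(-\infty,E-\delta]$. Let $\mathcal S$ be the set of operators $A$ such that $A\Pi$ is bounded and

$$P_\delta A\varphi_n\to0\quad\text{for every }\delta>0 .\tag{15}$$

These are the operators that, in the limit, cannot take $\varphi_n$ below the energy $E$.

The set $\mathcal S$ is a linear space containing $1$. It is closed under limits in the seminorm $\|A\Pi\|$, and so under limits in the norm of maps from $Q$ to $\mathcal H$. By dominated convergence it is also closed under integrals $\int dy\,A_y$ with $\int dy\,\|A_y\Pi\|<\infty$.

**Proposition.** *The set $\mathcal S$ contains*

1. *every polynomial;*
2. *every $BW(f)$, where $B$ acts on the atoms and $f\in L^2$ has compact support in $k\ne0$;*
3. *every bounded operator acting on the atoms and on finitely many such modes $f$.*

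We prove part 1 here, in four steps. Parts 2 and 3 are deduced from it in Appendix B.

The operator $a_t(f)$ commutes with $\sigma_l^\alpha(t)$. By Eq. (11), $[a_{\rm out}(f),\sigma_l^\alpha(t)]$ therefore involves only times later than $t$. Define

$$R_r^{\rm out}(u)\,\sigma_l^\alpha(t)=\sum_j\lambda_j\,\theta(u+rx_j-t)\,\big[\sigma_j^x(u+rx_j),\sigma_l^\alpha(t)\big].\tag{16}$$

Define $R_r^{\rm in}(u)$ in the same way, with $\theta-1$ in place of $\theta$. Extend both to polynomials, regarded as expressions in the Pauli operators, by linearity and the Leibniz rule. Then

$$[a_{\rm as}(f),A]=-i\int du\,C_h(u)\,R_r^{\rm as}(u)A .\tag{17}$$

For each $u$, $R_r^{\rm as}(u)A$ is a polynomial. As a function of $u$ it is bounded in norm, and it is Lipschitz between finitely many jump points. It vanishes on a half-line: for large negative $u$ in the "out" case, and for large positive $u$ in the "in" case.

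**Step 1. If $A$ is a polynomial in $\mathcal S$, then $R_r^{\rm as}(u)A\in\mathcal S$ for every $u$ other than the jump points.**

Fix $\delta>0$ and take $h$ supported in $(0,\delta/2)$. Then $a_{\rm as}(f)$ lowers the energy by less than $\delta/2$, so

$$P_\delta a_{\rm as}(f)A\varphi_n=P_\delta a_{\rm as}(f)P_{\delta/2}\,A\varphi_n\to0 .$$

Here we used that $a_{\rm as}(f)P_{\delta/2}$ is bounded. Also $Aa_{\rm as}(f)\varphi_n\to0$, because the sequence is quiet. Equation (17) gives

$$\int du\,C_h(u)\,P_\delta\big(R_r^{\rm as}(u)A\big)\varphi_n\to0 .$$

Suppose that Eq. (15) fails for $R_r^{\rm as}(u_0)A$ and this $\delta$, where $u_0$ is not a jump point. Along a subsequence there are then unit vectors $\chi_n$ such that

$$F_n(u)=\langle\chi_n|P_\delta\big(R_r^{\rm as}(u)A\big)\varphi_n\rangle$$

stays bounded away from zero at $u_0$.

By the Arzelà–Ascoli theorem, a further subsequence converges, away from the jump points, to a bounded function $F$. This function is continuous and nonzero at $u_0$, and it vanishes on a half-line. By dominated convergence, $\int C_hF=0$ for all $h\in C_c^\infty(0,\delta/2)$. Appendix A shows that such a function vanishes almost everywhere, which is a contradiction.

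**Step 2. If $A$ is a polynomial in $\mathcal S$, then $J_r(u)A\in\mathcal S$ for all $u$.**

By Step 1 and Eq. (17), $[a_{\rm as}(f),A]\in\mathcal S$ for every test mode, now of any frequency. Since $Aa_{\rm as}(f)\varphi_n\to0$, we get $a_{\rm as}(f)A\in\mathcal S$. Put $Z_h=\int du\,C_h(u)J_r(u)$. Equation (12) gives

$$P_\delta Z_hA\varphi_n\to0$$

for $h\in C_c^\infty(0,\infty)$.

The same limit holds for $h\in C_c^\infty(-\infty,\delta/2)$, because in that case $P_\delta Z_h=P_\delta Z_hP_{\delta/2}$. By a partition of unity it holds for all $h\in C_c^\infty(\mathbb R)$. Now let $C_h$ approach a delta function at $u$. Then $Z_h\to J_r(u)$ in norm, and the claim follows.

**Step 3. The echo of a single atom.**

Let $\mathcal M$ be the set of polynomials $X$ such that $XA\in\mathcal S$ for every polynomial $A\in\mathcal S$. It is an algebra, and by Step 2 it contains $J_\pm(t)$.

Write $R=R_-^{\rm out}$, and fix a polynomial $A\in\mathcal S$. For $X\in\mathcal M$, Step 1 and the Leibniz rule give

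$$\big(R(u)X\big)A=R(u)(XA)-X\big(R(u)A\big)\in\mathcal S\tag{18}$$

for all but finitely many $u$.

Choose $X=J_+(t)$ and put $t_l=t+x_l$. The operator $Y(u)=R(u)J_+(t)$ connects the two directions of propagation, so it describes reflection. Explicitly,

$$Y(u)=\sum_{j,l}\lambda_j\lambda_l\,G_{jl}(u-t-x_j-x_l),\qquad G_{jl}(s)=\theta(s)\big[\sigma_j^x(t_l+s),\sigma_l^x(t_l)\big].\tag{19}$$

Equal-time operators $\sigma^x$ commute, so $Y$ is norm continuous. Thus $Y(u)A\in\mathcal S$ for every $u$.

By Eq. (8), $G_{jl}$ is differentiable except possibly at $s=0$. There its derivative jumps by

$$-\omega_j\big[\sigma_j^y(t_l),\sigma_l^x(t_l)\big]=2i\omega_j\,\delta_{jl}\,\sigma_j^z(t_j).$$

Only the terms $j=l$ have a kink, and the kink of atom $m$ is at $u_m=t+2x_m$. These points are distinct. Hence

$$\lim_{\eta\downarrow0}\frac{Y(u_m+\eta)+Y(u_m-\eta)-2Y(u_m)}{\eta}=2i\omega_m\lambda_m^2\,\sigma_m^z(t+x_m),\tag{20}$$

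in the norm of maps from $Q$ to $\mathcal H$. Multiplication on the right by $A$ preserves this convergence. Since $A$ and $t$ were arbitrary, $\sigma_m^z(t)\in\mathcal M$ for all $m$ and $t$.

**Step 4. The other Pauli operators.**

Now choose $X=\sigma_m^z(t)$ in Eq. (18). By Eq. (16), $R(u)\sigma_m^z(t)$ has one-sided norm limits at $u=t+x_m$. They differ by

$$\lambda_m\big[\sigma_m^x(t),\sigma_m^z(t)\big]=-2i\lambda_m\sigma_m^y(t).\tag{21}$$

Therefore $\sigma_m^y(t)\in\mathcal M$, and also $\sigma_m^x(t)=-i\sigma_m^y(t)\sigma_m^z(t)\in\mathcal M$. So $\mathcal M$ contains every polynomial. Taking $A=1$ proves part 1. ∎

## VI. Emergence of the ground state

**Proof of Theorem 1.** Suppose that the singular part of $H$, point or continuous, has weight above $E_0$. Then there is a unit vector $\varphi$ with singular spectral measure and energy in some window $[E,E+w]$ with $E>E_0$.

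By example (b) and part 2 of the Proposition, $P_\delta BW(f)\varphi=0$ for all $\delta>0$, all $B$ and all $f$ with compact support in $k\ne0$. The operators $BW(f)$ span a $*$-algebra that acts irreducibly on $\mathcal H$. The vectors $BW(f)\varphi$ therefore span a dense subspace, and $P_\delta=0$ for every $\delta>0$. This means $H\ge E$, which contradicts $E>E_0$. ∎

**Proof of Theorem 2.** We first show that every quiet sequence satisfies

$$\liminf_n\,\langle\varphi_n|B|\varphi_n\rangle\ge\mathcal E(B)-E_0-w .\tag{22}$$

We will reset the atoms and finitely many modes to their lowest state. By the Proposition this cannot lower the energy below $E$, so they must have been close to that state already.

Fix $0<\epsilon<1$. Divide the region $\epsilon\le|k|\le1/\epsilon$ into finitely many intervals $I_p$ of length at most $\epsilon^2$. Define $\tilde H$ by replacing $|k|$ on each $I_p$ with its infimum there, and by setting $g_j$ to zero outside the region. The change in the dispersion is at most $\epsilon|k|$. The removed part of $\omega^{-1/2}g_j$ tends to zero in norm as $\epsilon\to0$. Hence $\tilde K=\tilde H-E_0+1$ obeys

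$$(1-\beta)K\le\tilde K\le(1+\beta)K,\qquad\beta\to0\ \text{ as }\epsilon\to0 .\tag{23}$$

We take $\epsilon$ small enough that $\beta<1$.

Let $\mathfrak h_0$ be the finite-dimensional span of the functions $1_{I_p}g_j$. It is invariant under the new dispersion. Factorizing the Fock space along $\mathfrak h_0\oplus\mathfrak h_0^\perp$ gives

$$\tilde H=H_{\rm loc}\otimes1+1\otimes H_{\rm rest}.$$

Here $H_{\rm rest}\ge0$ is a free field Hamiltonian with vacuum energy zero. The operator $H_{\rm loc}$ describes the atoms and finitely many oscillators of positive frequency. It has an eigenbasis $|i\rangle$ with eigenvalues $e_0\le e_1\le\cdots$ tending to infinity.

Put $T_i=|0\rangle\langle i|\otimes1$. For a unit vector $\varphi\in Q$ we have $\sum_i\|T_i\varphi\|^2=1$ and

$$\sum_i\langle T_i\varphi|\tilde K|T_i\varphi\rangle=\langle\varphi|\tilde K|\varphi\rangle-\langle\varphi|H_{\rm loc}-e_0|\varphi\rangle .\tag{24}$$

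Let $\kappa=E-E_0+1$, so that $K\ge(\kappa-\delta)(1-P_\delta)$. By part 3 of the Proposition, $P_\delta T_i\varphi_n\to0$ for each $i$. The tails $\sum_{i>M}\|T_i\varphi_n\|^2$ are small uniformly in $n$, because $\langle\varphi_n|H_{\rm loc}|\varphi_n\rangle$ is bounded. It follows that

$$\liminf_n\sum_i\langle T_i\varphi_n|K|T_i\varphi_n\rangle\ge\kappa .$$

Since $\langle\varphi_n|K|\varphi_n\rangle\le\kappa+w$, Eqs. (23) and (24) give

$$\limsup_n\,\langle\varphi_n|H_{\rm loc}-e_0|\varphi_n\rangle\le(1+\beta)(\kappa+w)-(1-\beta)\kappa=w+\beta(2\kappa+w).\tag{25}$$

On the other hand, $H_{\rm loc}+B\ge\inf\operatorname{spec}(\tilde H+B)$ and $e_0=\inf\operatorname{spec}\tilde H$. Hence

$$B\ge\inf\operatorname{spec}(\tilde H+B)-\inf\operatorname{spec}\tilde H-(H_{\rm loc}-e_0).$$

By Eq. (23), the two infima tend to $\mathcal E(B)$ and $E_0$ as $\epsilon\to0$. Together with Eq. (25) this proves Eq. (22).

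Next let $\varphi=\sum_m\varphi^{(m)}$ be a finite sum of vectors with energies in disjoint compact intervals of length at most $w$. Suppose the interval of $\varphi^{(m)}$ lies below that of $\varphi^{(m')}$. Applying example (a) and the Proposition to $\varphi^{(m')}$ gives

$$\langle\varphi_t^{(m)}|B|\varphi_t^{(m')}\rangle\to0 .$$

Each diagonal term obeys Eq. (22) after normalization. Therefore

$$\liminf_{t\to\infty}\,\langle\varphi_t|B|\varphi_t\rangle\ge\big(\mathcal E(B)-E_0-w\big)\|\varphi\|^2 .$$

For each $w>0$ such sums are dense. To see this, cut the energy axis at points that are not eigenvalues, and remove small neighborhoods of the cuts and the high-energy tail. Since $B$ is bounded, the inequality extends to every $\varphi$. Letting $w\to0$ proves Eq. (7). ∎

## VII. Population vs. distance

The function $s\mapsto\mathcal E(sB)$ is concave. Apply Eq. (7) to $sB$, divide by $s$, and let $s\to0$ from either side. We obtain

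$$\frac{d\mathcal E(sB)}{ds}\Big|_{0^+}\le\liminf_{t\to\infty}\langle B\rangle_t\le\limsup_{t\to\infty}\langle B\rangle_t\le\frac{d\mathcal E(sB)}{ds}\Big|_{0^-}.\tag{26}$$

Whenever the two derivatives agree, $\langle B\rangle_t$ converges, and the limit does not depend on the initial state. If a normalized ground state $\Omega$ exists, the choice $\varphi=\Omega$ shows that this limit is $\langle\Omega|B|\Omega\rangle$.

For $B=n_j$, the population $p_j(t)=\langle n_j\rangle_t$ tends to $\partial E_0/\partial\omega_j$ whenever this derivative exists. By concavity, it exists for all but countably many $\omega_j$ when the other parameters are fixed.

There is also a bound that holds without exceptions. Take $B=-\sum_j\omega_jn_j$. Then $H+B$ commutes with all $\sigma_j^x$ and is minimized by completing the square. Also $E_0\le0$, since the bare ground state has zero mean energy. Equation (7) becomes

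$$\limsup_{t\to\infty}\sum_j\omega_jp_j(t)\le\max_{s_j=\pm1}\int\frac{dk}{|k|}\,\Big|\sum_js_jg_j(k)\Big|^2 .\tag{27}$$

For two identical atoms with the form factor (6), the integral is elementary:

$$\limsup_{t\to\infty}\,(p_1+p_2)\le\frac{\pi\lambda^2\omega_M}{\omega_1}\Big[1+(1+\omega_Mx_{21})e^{-\omega_Mx_{21}}\Big].\tag{28}$$

The right-hand side is of order $\lambda^2$ at every distance, for every initial state. With the parameters of Ref. [2], namely $\lambda=0.05$, $\omega_1=2$, $\omega_M=5$ and $x_{21}=12.7$, it is less than $0.02$. The RWA plateau of about $0.6$ in Eq. (2) is therefore temporary.

## VIII. Giant atoms

Let atom $j$ couple to the field at finitely many distinct points $x_{jp}$, with real nonzero strengths $\lambda_{jp}$:

$$g_j(k)=v(|k|)\sum_p\lambda_{jp}e^{-ikx_{jp}}.$$

Theorems 1 and 2 remain true if the leftmost points $y_j=\min_px_{jp}$ are distinct. This covers separate, nested and braided arrangements.

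In the proof, the sums in Eqs. (12), (16) and (19) now run over coupling points. Only Step 3 needs a change. Order the atoms so that $y_1<y_2<\cdots$. Kinks still come only from commutators of an atom with itself. The jump in the derivative of $Y$ at $u=t+2y_m$ is

$$2i\sum_j\omega_j\sum_{p,q:\ x_{jp}+x_{jq}=2y_m}\lambda_{jp}\lambda_{jq}\,\sigma_j^z(t+x_{jq}).$$

Atoms with $j>m$ do not contribute. Atom $m$ contributes exactly one nonzero term. The terms with $j<m$ belong to $\mathcal M$ by induction on $m$. Thus $\sigma_m^z(t)\in\mathcal M$, and Step 4 applies at $u=t+y_m$.

## IX. Concluding remarks

We have answered the question left open in Ref. [2]. With virtual transitions included, two-level atoms at distinct points of a massless one-dimensional field have no stable excited states, and they relax to the ground state. This holds for any number of atoms and excitations and for any coupling strength.

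The positions must be distinct. For two identical atoms at the same point, the singlet state with no photons is an exact excited eigenstate. The two-level character of the atoms enters in Eqs. (20) and (21); for harmonic oscillators the commutators in Eq. (19) would be numbers. The argument also uses photons of arbitrarily low frequency. It does not cover gapped dispersion relations, or the electron wave guides of Ref. [2], where the particle number is conserved.

We have not obtained a decay rate. The Hamiltonian conserves the parity of the number of excitations, so at a sub-radiant distance the first open channel should be three-photon emission. This suggests a rate of order $\lambda^6$, which we have not proved. At weak coupling the collective states of Ref. [2] would then live far longer than an isolated excited atom, but not forever.

## Appendix A: Functions vanishing on a half-line

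Let $F$ be bounded and measurable, and let it vanish on a half-line. Suppose that $\int C_hF=0$ for all $h\in C_c^\infty(0,d)$, with $d>0$. We show that $F=0$ almost everywhere.

Choose a nonzero $h_0\in C_c^\infty(-d/4,d/4)$. For $d/4<\nu<3d/4$, the function $C_{h_0}(u)e^{i\nu u}$ is one of the allowed $C_h$. So the Fourier transform of the integrable function $C_{h_0}F$ vanishes on an interval.

Because of the half-line support, this transform is the continuous boundary value of a function analytic in a half-plane. By Schwarz reflection and the identity theorem it vanishes everywhere. Thus $C_{h_0}F=0$ almost everywhere. The entire function $C_{h_0}$ has only isolated zeros, which proves the claim.

## Appendix B: Proof of parts 2 and 3 of the Proposition

First let $f$ be the sum of a right-moving and a left-moving test mode, and put $b=a_{\rm out}(f)$.

**Powers of $b^\dagger$.** We claim that $Ab^{\dagger m}\in\mathcal S$ for every polynomial $A$. The case $m=0$ is part 1. For the induction step, write

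$$Ab^{\dagger(m+1)}=b^\dagger Ab^{\dagger m}+[A,b^\dagger]\,b^{\dagger m}.$$

Since $b^\dagger$ raises the energy, $P_\delta b^\dagger=P_\delta b^\dagger P_\delta$, and this operator is bounded. The first term is therefore in $\mathcal S$. By the adjoint of Eq. (17), $[A,b^\dagger]$ is a norm-convergent integral of polynomials. So the second term is in $\mathcal S$ as well.

**Outgoing Weyl operators.** The operators $b$ and $b^\dagger$ are bounded from $Q$ to $\mathcal H$, and they change the energy by a bounded amount. On vectors with energy at most $E+w$, a product of $m$ of them thus has norm at most $c^m\sqrt{m!}$. Exponential series converge in norm on that subspace. For $W_{\rm out}=e^{i(b+b^\dagger)}$, the commutation relations give

$$W_{\rm out}\Pi=e^{-\|f\|^2/2}\,e^{ib^\dagger}e^{ib}\,\Pi .$$

Since $b\varphi_n\to0$, the vectors $e^{ib}\varphi_n-\varphi_n$ tend to zero, and they have energy at most $E+w$. The previous paragraph then gives $AW_{\rm out}\in\mathcal S$ for every polynomial $A$.

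**Bare Weyl operators.** Let $W_t=e^{iHt}W(e^{-i\omega t}f)e^{-iHt}$. The Heisenberg equation reads

$$\dot W_t=iM(t)W_t,\qquad M(t)=2\sum_j\operatorname{Im}c_j(t)\,\sigma_j^x(t).$$

The norm $\|M(t)\|$ is integrable, and $W_t\to W_{\rm out}$ in norm by Eq. (11). Iteration gives the norm-convergent series

$$W(f)=\sum_{m\ge0}(-i)^m\int_{0<t_1<\dots<t_m}dt_1\cdots dt_m\;M(t_1)\cdots M(t_m)\,W_{\rm out}.$$

Every atomic operator $B$ is a polynomial, so $BW(f)\in\mathcal S$.

Any $f\in L^2$ with compact support in $k\neq0$ is an $L^2$ limit of sums $f'$ of test modes supported in a fixed compact set that avoids $k=0$. The Weyl relations give

$$\|(W(f)-W(f'))\varphi\|\le\|\Phi(f-f')\varphi\|+\|f\|\,\|f-f'\|\,\|\varphi\| .$$

Hence $W(f')\to W(f)$ as maps from $Q$ to $\mathcal H$. This proves part 2.

**Operators on finitely many modes.** Let $\mathfrak h_0$ be a finite-dimensional space of such modes. Let $T$ be a bounded operator on the product of the atomic space and the Fock space over $\mathfrak h_0$. The operators $BW(f)$ with $f\in\mathfrak h_0$ span an irreducible $*$-algebra on that space. By Kaplansky's density theorem [15], $T$ is the strong limit of a bounded sequence $T^{(\ell)}$ in this algebra.

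The number $N_0$ of photons in $\mathfrak h_0$ satisfies $N_0\le cK$. The projection $\Pi_M$ onto $N_0\le M$ has finite rank on the local space. Therefore

$$\big\|\big((T-T^{(\ell)})\otimes1\big)\varphi\big\|\le\big\|(T-T^{(\ell)})\Pi_M\big\|\,\|\varphi\|+c'M^{-1/2}\|K^{1/2}\varphi\| .$$

Let $\ell\to\infty$ and then $M\to\infty$. We find that $T^{(\ell)}\otimes1\to T\otimes1$ as maps from $Q$ to $\mathcal H$, which proves part 3. ∎
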